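# Minimum Bounding Boxes in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Minimum Bounding Box* problem, $n$ points in $\mathbb Q^d$ must be enclosed in an arbitrarily oriented rectangular box of least volume. Efficient exact algorithms for $d\le3$ have been known since 1985. In general dimension, real algebraic geometry gives an algorithm with exponent $O(d^2)$, and we know of no published hardness result. We determine the complexity of the problem when the dimension is part of the input. Writing $L$ for the input length, we prove the following.

1. The problem is $\exists\mathbb R$-complete. So is deciding whether the points can be rotated into a given cube.
2. The problem is W[1]-hard parameterized by $d$, and the quadratic exponent is essentially optimal. Under the Satisfiability Hypothesis, no algorithm runs in time $2^{d^{O(1)}}L^{O(d^{2-\delta})}$ for any $\delta>0$.
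3. A $(1+\varepsilon)$-approximation can be computed in time $2^{d^{O(1)}}\varepsilon^{-O(d^2)}L^{O(1)}$. Under the same hypothesis, it cannot be computed in time $2^{d^{O(1)}}(L/\varepsilon)^{O(d^{2-\delta})}$.

We also show, unconditionally, that the set of optimal orientations can have $n^{\Omega(d^2)}$ connected components.

## 1 Introduction

Finding the smallest box around a point set is one of the classical containment problems of computational geometry. A *box* is a Cartesian product of intervals with respect to some orthonormal basis. Once the basis is fixed the best box is immediate, so the difficulty lies in choosing the orientation. The decision version is as follows.

> **Minimum Bounding Box**
>
> **Input:** A set $P\subseteq\mathbb Q^d$ of $n$ points and a rational number $V$.
>
> **Task:** Decide whether some box of volume at most $V$ contains $P$.

Oriented bounding boxes are used in collision detection, spatial data structures, packing, and state estimation [4, 5, 6]. In the plane, an optimal rectangle is flush with an edge of the convex hull [8], which leads to an $O(n\log n)$-time algorithm [21]. O'Rourke [16] proved a weaker flushness condition in three dimensions and used it to find all optimal boxes in time $O(n^3)$. Barequet and Har-Peled [4] gave fast approximation schemes for $d=3$.

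Much less is known in higher dimension. Campi, Gritzmann, and Gronchi [5] extended the flushness condition to every $d$, and coresets give approximation schemes for every fixed $d$ [2]. The general exact method is to describe the orientation by $\Theta(d^2)$ real variables and call a decision procedure for the reals, which takes time $(nd)^{O(d^2)}L^{O(1)}$. In comparison, the width of a point set, which involves only one direction, can be found in time $n^{O(d)}L^{O(1)}$.

This leaves two basic questions. Do optimal boxes have short, efficiently checkable descriptions in general dimension? And must the exponent be quadratic in $d$? We answer both under standard complexity assumptions.

### 1.1 Our Contribution

Our first result is that Minimum Bounding Box is complete for the existential theory of the reals (Theorem 6). It is therefore NP-hard, and it is not in NP unless $\mathrm{NP}=\exists\mathbb R$.

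We then take the dimension as the parameter (Theorem 7). We prove W[1]-hardness and show that the exponent must be $d^{2-o(1)}$ under the Satisfiability Hypothesis, even if a factor $2^{d^{O(1)}}$ is allowed. These results extend to smallest enclosing cubes and to boxes of least surface area or diameter (Corollary 11). The construction also produces $n^{\Omega(d^2)}$ components of optimal orientations (Corollary 12). Hence an algorithm that lists all optima, as O'Rourke's does, needs a quadratic exponent unconditionally.

Our reduction has a gap, so the lower bound also applies to the exponent of $1/\varepsilon$ in approximation schemes. Theorem 13 gives a scheme that essentially matches it.

**Overview of Techniques.** All hardness proofs use one geometric construction, which turns affine constraints on the individual rows of an orthogonal matrix into a point set. The obstacle is that volume is a product: a box may lengthen one side and recover the loss on another.

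We prevent this in two steps. A family of sign vectors first forces every good box to be nearly axis-parallel. A second family then forces the orientation to fix a subspace of dimension $2d/3$ pointwise. Every side now has length at least 2, while small rotations of the remaining $d/3$ dimensions are still free. Each further antipodal pair of points imposes one affine inequality on one row of this free rotation.

For $\exists\mathbb R$-hardness, the orthogonality of two rows copies and inverts real numbers. For the parameterized bounds, we treat rows as *hubs*. Near the identity, an orthogonal matrix satisfies $R_{ab}\approx-R_{ba}$, so every two hubs share one number. The unit length of the rows lets us force these numbers to encode integers. Thus $q$ hubs hold $\binom q2$ independent choices, and each hub can test the choices that it sees.

### 1.2 Related work

Gritzmann and Klee [10] survey containment problems, and Schaefer, Cardinal, and Miltzow [19] survey the class $\exists\mathbb R$. Tractable cases of constrained optimization over rotation matrices are studied in [17].

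Several of our ingredients have appeared elsewhere. Storing $k$ choices on pairs of $O(\sqrt k)$ hubs is the technique behind the vertex cover lower bound for Steiner Orientation of Hanaka et al. [12]. Encoding choices in mutually orthogonal planes and cutting off forbidden combinations is a standard approach to W[1]-hardness in the dimension, used for enclosing cylinders [9] and norm maximization [13]. We also use four-wise independent sample spaces [3], a form of Halmos's dilation [11], and three-stage Clos networks [7]. Our approximation scheme is a $d$-dimensional variant of the grid search in [4].

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $e_i$ for the standard basis vectors. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm. The set of orthogonal $d\times d$ matrices is $\mathbb O_d$, and row $a$ of a matrix $R$ is $R_a$.

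Let $\mathrm{opt}(P)$ be the least volume of a box containing $P$. Call $P$ *symmetric* if $P=-P$. For symmetric $P$ and $U\in\mathbb O_d$, define
$$h_P(u)=\max_{p\in P}\langle p,u\rangle,\qquad \Phi_P(U)=\prod_{i=1}^d h_P(U_i).$$
The smallest box around $P$ whose axes are the rows of $U$ has volume $2^d\Phi_P(U)$. Permuting or negating rows of $U$ does not change $\Phi_P(U)$, and adding points to $P$ cannot decrease it.

**Complexity assumptions.** The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding existential sentences over the reals. It contains NP.

The *Satisfiability Hypothesis* (SH) of Stearns and Hunt [20] states that, for every $\delta>0$, satisfiability of CNF formulas of length $s$ cannot be decided in time $O(2^{s^{1-\delta}})$. It is weaker than the Exponential Time Hypothesis and is unaffected by the recently announced refutations of that hypothesis; see [14, 15].

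### 2.1 Basic Tools

The first statement is folklore.

**Proposition 1.** *Minimum Bounding Box belongs to $\exists\mathbb R$ and can be solved in time $(nd)^{O(d^2)}L^{O(1)}$.*

*Proof.* We ask for a matrix $U$ and numbers $a_i,w_i$ such that $UU^T=I$, $\prod_iw_i\le V$, and $a_i\le\langle U_i,p\rangle\le a_i+w_i$ for all $i\in[d]$ and $p\in P$. This sentence has $d^2+2d$ variables. By Renegar [18], an existential sentence with $k$ variables and $s$ polynomials of degree at most $D\ge2$ can be decided in time $(sD)^{O(k)}$ times a polynomial in its length. ∎

The second statement lets us prescribe entries of an orthogonal matrix near the identity.

**Proposition 2.** *If $S^T=-S$ and $\|S\|\le1$, then $R=S+\sqrt{I-SS^T}$ is orthogonal. Moreover, $\|R-I-S\|\le\|S\|^2$ and $\|R-I\|\le2\|S\|$.*

*Proof.* The symmetric matrix $C=\sqrt{I+S^2}$ is a polynomial in $S^2$, so it commutes with $S$. Hence $RR^T=(C+S)(C-S)=C^2-S^2=I$. The bounds follow from $0\le1-\sqrt{1-t}\le t$ for $t\in[0,1]$. ∎

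## 3 From Row Constraints to Boxes

This section gives the construction on which all our lower bounds rest.

A *row system* of order $m$ is a finite set $\mathcal L$ of pairs $(a,\ell)$, where $a\in[m]$ and $\ell(r)=\langle\alpha,r\rangle+\beta$ is a rational affine function on $\mathbb R^m$. It has *weight at most $H$* if $\|\alpha\|_1+|\beta|\le H$ for every pair. A matrix $R\in\mathbb O_m$ *satisfies $\mathcal L$ within $\sigma$* if $\ell(R_a)\le\sigma$ for all $(a,\ell)\in\mathcal L$. When $\sigma=0$ we say that $R$ satisfies $\mathcal L$. An equation is represented by two inequalities.

**Theorem 3.** *Let $\mathcal L$ be a row system of order $m$ and weight at most a given integer $H\ge1$, and put $d=3m$. In polynomial time one can construct a symmetric set $P\subseteq\mathbb Q^d$ of at most $2|\mathcal L|+O(d^4)$ points such that $\mathrm{opt}(P)\ge2^d$ and the following hold.*

1. *If some $R\in\mathbb O_m$ with $\|R-I\|\le(10d)^{-6}$ satisfies $\mathcal L$, then $P$ lies in a cube of side 2.*
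2. *If $0\le\gamma\le(10d)^{-5}$ and $\mathrm{opt}(P)\le(1+\gamma)2^d$, then some $R\in\mathbb O_m$ satisfies $\mathcal L$ within $400d^2H\gamma$.*

We prove the theorem after two lemmas. Throughout the section, $\theta=(10d)^{-5}$.

### 3.1 Coarse Alignment

Let $\mathbb F$ be a field of characteristic two with $d\le|\mathbb F|<2d$. Choose distinct $a_1,\dots,a_d\in\mathbb F$ and a nonzero $\mathbb F_2$-linear map $\lambda:\mathbb F\to\mathbb F_2$. Let $\Sigma$ consist of the vectors
$$\big((-1)^{\lambda(f(a_1))},\dots,(-1)^{\lambda(f(a_d))}\big),$$
where $f$ ranges over the polynomials over $\mathbb F$ of degree at most three. Then $|\Sigma|=O(d^4)$. Adding a suitable constant to $f$ negates the vector, so $\Sigma$ is symmetric. By interpolation, if $f$ is uniformly random then any four or fewer coordinates are independent uniform signs.

**Lemma 4.** *If $U\in\mathbb O_d$ and $\Phi_{(1-\theta)\Sigma}(U)\le1+\theta$, then after permuting and negating rows we have $\|U-I\|_F\le1/(24d)$.*

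*Proof.* Let $u$ be a unit vector and let $X$ be its inner product with the random sign vector above. Then $\mathbb EX^2=1$ and $\mathbb EX^4=3-2\sum_ju_j^4$. Since $X^2\le h_\Sigma(u)^2$ always holds,
$$h_\Sigma(u)^2\ge\frac{\mathbb EX^4}{\mathbb EX^2}\ge1+2\big(1-\|u\|_\infty^2\big).$$
Put $\tau_i=1-\|U_i\|_\infty^2\ge0$. The hypothesis gives
$$1+2\sum_i\tau_i\le\prod_i(1+2\tau_i)\le(1+\theta)^2(1-\theta)^{-2d}\le e^{5d\theta}\le1+10d\theta.$$

Let $s_i$ be a signed standard basis vector nearest to $U_i$. Then $\|U_i-s_i\|^2=2(1-\|U_i\|_\infty)\le2\tau_i$, so
$$\sum_i\|U_i-s_i\|^2\le10d\theta=(10d)^{-4}.$$
For $i\ne j$ we have $\|U_i\pm U_j\|=\sqrt2$, and therefore $s_i\ne\pm s_j$. Thus the $s_i$ are the rows of a signed permutation matrix. The claim follows because $(10d)^{-2}\le1/(24d)$. ∎

### 3.2 Fixing a Subspace

Partition $[d]$ into the *blocks* $\{3a-2,3a-1,3a\}$, $a\in[m]$. Let $W$ be the space of vectors whose coordinates sum to zero in every block, and let $\Pi$ be the orthogonal projection onto $W$. For each $i\in[d]$ define
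$$c_i=\tfrac32\Pi e_i,\qquad Z_i=\{\tfrac12(e_j-e_k):\ j\ne k\text{ lie in a common block and }i\notin\{j,k\}\}.$$
So $c_i$ has entry $1$ at position $i$, entry $-1/2$ at the other two positions of its block, and zeros elsewhere. The set $Z_i$ is nonempty and symmetric. Finally, let
$$T=\{\pm(c_i+z):\ i\in[d],\ z\in Z_i\}.$$
This set has $O(d^2)$ points. Each lies in $W\cap[-1,1]^d$ and has norm $\sqrt2$.

The next lemma says that any small motion of $W$ increases the volume to first order.

**Lemma 5.** *Let $U\in\mathbb O_d$ and $\rho=\|(U-I)\Pi\|_F$. If $\rho\le1/(24d)$, then $h_T(U_i)\ge1-2\rho$ for all $i$, and*
$$\ln\Phi_T(U)\ge\frac{\rho}{8d}.$$

*Proof.* Put $E=(U-I)\Pi$. The rows of $E$ lie in $W$, and $Uw=w+Ew$ for $w\in W$. Define
$$x_i=\langle E_i,c_i\rangle=\tfrac32E_{ii},\qquad y_i=\max_{z\in Z_i}\langle E_i,z\rangle\ge0,\qquad y=\max_iy_i.$$
Coordinate $i$ of $c_i+z$ equals 1 for every $z\in Z_i$. Hence
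$$h_T(U_i)\ge1+x_i+y_i,\qquad |x_i+y_i|\le\sqrt2\,\|E_i\|. \tag{1}$$
This proves the first assertion.

Since $U$ preserves length,
$$2\langle w,Ew\rangle=-\|Ew\|^2\qquad\text{for all }w\in W. \tag{2}$$
Sum (2) over an orthonormal basis of $W$. As $E$ vanishes on $W^\perp$, this gives $2\operatorname{tr}E=-\rho^2$, that is,
$$\sum_ix_i=-\tfrac34\rho^2. \tag{3}$$

We next show that every entry of $E$ has absolute value at most $2y+\rho^2$. In a block not containing $i$, the three entries of $E_i$ sum to zero and differ pairwise by at most $2y$. Each therefore has absolute value at most $2y$.

Now let $\{i,j,k\}$ be the block of $i$. We have $E_{ij}+E_{ik}=-E_{ii}$ and $|E_{ij}-E_{ik}|\le2y$, so
$$|E_{ij}+\tfrac12E_{ii}|\le y. \tag{4}$$
Applying (2) to $w=e_i-e_j$ gives $|E_{ii}+E_{jj}-E_{ij}-E_{ji}|\le\rho^2$. Together with (4) for $(i,j)$ and $(j,i)$, this yields $|x_i+x_j|\le2y+\rho^2$. The same holds for the other two pairs in the block, and
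$$3E_{ii}=2x_i=(x_i+x_j)+(x_i+x_k)-(x_j+x_k).$$
Thus $|E_{ii}|\le2y+\rho^2$, and (4) gives the same bound for $E_{ij}$ and $E_{ik}$.

It follows that $\rho\le d(2y+\rho^2)\le2dy+\rho/2$, so $y\ge\rho/(4d)$. Finally, use (1), (3), and the inequality $\ln(1+t)\ge t-t^2$ for $|t|\le1/2$:
$$\ln\Phi_T(U)\ge\sum_i(x_i+y_i)-2\sum_i\|E_i\|^2\ge y-\tfrac34\rho^2-2\rho^2\ge\frac{\rho}{4d}-3\rho^2\ge\frac{\rho}{8d}.\qquad∎$$

### 3.3 Adding the Constraints

*Proof of Theorem 3.* Let $Q$ be the $d\times m$ matrix whose column $a$ is the indicator vector of block $a$, divided by $\sqrt3$. Its columns form an orthonormal basis of $W^\perp$. For $R\in\mathbb O_m$ put
$$U^R=\Pi+QRQ^T.$$
This matrix is orthogonal, fixes $W$ pointwise, and satisfies $\|U^R-I\|=\|R-I\|$. For $\alpha\in\mathbb R^m$, let $\hat\alpha=\sqrt3\,Q\alpha$ be the vector that repeats each coordinate of $\alpha$ three times. Then $U^R\hat\alpha=\widehat{R\alpha}$.

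**Construction.** For $(a,\ell)\in\mathcal L$ with $\ell(r)=\langle\alpha,r\rangle+\beta$, define the rational point
$$p_{a,\ell}=c_{3a}+\frac{\beta c_{3a}+\hat\alpha}{4H}.$$
Its norm is at most $\sqrt{3/2}+\sqrt3/4<2$. For every $R\in\mathbb O_m$,
$$(U^Rp_{a,\ell})_{3a}=1+\frac{\ell(R_a)}{4H}\ge\frac34, \tag{5}$$
and all other coordinates of $U^Rp_{a,\ell}$ have absolute value at most $3/4$. We take
$$P=(1-\theta)\Sigma\ \cup\ T\ \cup\ \{\pm p_{a,\ell}:(a,\ell)\in\mathcal L\}.$$
If $\Phi_P(U)\le1$, then Lemmas 4 and 5 give $\Phi_P(U)\ge1$. Hence $\mathrm{opt}(P)\ge2^d$.

**First property.** Let $R$ be as in item 1. We check that $U^RP\subseteq[-1,1]^d$. The points of $T$ are fixed by $U^R$. The points $\pm p_{a,\ell}$ are mapped into the cube by (5) and the remark following it. For $p\in(1-\theta)\Sigma$,
$$\|U^Rp\|_\infty\le1-\theta+\sqrt d\,\|R-I\|\le1.$$

**Second property.** Suppose $\Phi_P(U)\le1+\gamma$. By Lemma 4 we may assume $\|U-I\|_F\le1/(24d)$. Put $E=(U-I)\Pi$ and $\rho=\|E\|_F$. Lemma 5 gives $\rho\le8d\gamma$, and also $h_P(U_j)\ge1-2\rho\ge e^{-4\rho}$ for every $j$. Consequently, for every $i$,
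$$h_P(U_i)\le e^{\gamma+4d\rho}\le e^{33d^2\gamma}\le1+66d^2\gamma. \tag{6}$$

We now find $R$ for which $U^R$ is close to $U$. From $\Pi U=\Pi-E^TU$ and $\Pi Q=0$ we see that $F=\Pi UQ$ has norm at most $\rho$. Put $R'=Q^TUQ$. Then $UQ=QR'+F$ and $R'^TR'=I-F^TF$. The singular values of $R'$ therefore lie in $[1-\rho,1]$. Replacing them by 1 gives $R\in\mathbb O_m$ with $\|R-R'\|\le\rho$. Hence
$$\|U-U^R\|=\|E+(UQ-QR)Q^T\|\le3\rho.$$
By (5) and (6), every $(a,\ell)\in\mathcal L$ satisfies
$$1+\frac{\ell(R_a)}{4H}\le h_P(U_{3a})+6\rho\le1+66d^2\gamma+48d\gamma\le1+100d^2\gamma.$$
So $\ell(R_a)\le400d^2H\gamma$. ∎

## 4 ∃ℝ-hardness

With $\gamma=0$, Theorem 3 enforces row constraints exactly. We use this to simulate real arithmetic.

**Theorem 6.** *Minimum Bounding Box is $\exists\mathbb R$-complete, even for symmetric point sets.*

*Proof.* Membership is Proposition 1. For hardness we reduce from ETR-INV, which is $\exists\mathbb R$-complete [1]. An instance asks for $x_1,\dots,x_k\in[1/2,2]$ satisfying given equations of the forms $x_i=1$, $x_i+x_j=x_l$, and $x_ix_j=1$. We replace $x_ix_i=1$ by $x_i=1$ and delete repeated equations.

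**Construction.** Let $G$ be the simple graph on $\{0,\dots,k\}$ with an edge $\{0,i\}$ for each $i\in[k]$ and an edge $\{i,j\}$ for each equation $x_ix_j=1$. The rows and columns of $R$ are indexed by the vertices of $G$ and by two symbols $f',f''$ for each edge $f$. Let $m$ be the number of indices, and put $\eta=(30m)^{-8}$.

For $f=\{0,i\}$, abbreviate $\xi_i=R_{if'}/\eta$ and $\zeta_i=R_{0f''}/\eta$. We impose the following conditions.

- For each vertex $v$, row $v$ is zero outside column $v$ and the columns $f',f''$ of the edges $f$ incident to $v$.
- For $f=\{0,i\}$, the entries in columns $(f',f'')$ are $\eta(1,\zeta_i)$ in row $0$ and $\eta(\xi_i,-1)$ in row $i$.
- For $f=\{i,j\}$ with $1\le i<j$, these entries are $\eta(\xi_i,1)$ in row $i$ and $\eta(\xi_j,-1)$ in row $j$.
- The vector $(\zeta_1,\dots,\zeta_k)$ lies in $[1/2,2]^k$ and satisfies all linear equations of the instance.

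Each condition is affine in the entries of a single row, so we have a row system. Let $P$ be the point set given by Theorem 3. We claim that the instance is solvable exactly when $\mathrm{opt}(P)\le2^d$.

For the forward direction, take a solution and put $\xi_i=\zeta_i=x_i$. Let $X$ be the resulting matrix of prescribed entries, with rows indexed by vertices and columns by edge symbols. Rows of nonadjacent vertices have disjoint supports. Rows of adjacent vertices have inner product
$$\eta^2(\xi_i-\zeta_i)\quad\text{or}\quad\eta^2(\xi_i\xi_j-1), \tag{7}$$
which is zero. Thus $XX^T$ is diagonal. Apply Proposition 2 to
$$S=\begin{pmatrix}0&X\\-X^T&0\end{pmatrix},\qquad\|S\|\le2m\eta.$$
The vertex rows of the resulting matrix $R$ are $\big(\sqrt{I-XX^T}\ \big|\ X\big)$, and the left block is diagonal. So $R$ satisfies the row system. Also $\|R-I\|\le4m\eta\le(10d)^{-6}$. By Theorem 3, $P$ lies in a cube of side 2.

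For the converse direction, Theorem 3 with $\gamma=0$ gives an orthogonal matrix satisfying the row system. The inner products of adjacent vertex rows are the expressions in (7), and they must vanish. Hence $\xi=\zeta$, and this vector solves the ETR-INV instance. ∎

## 5 Parameterized by Dimension

We now show that the exponent in Proposition 1 is essentially optimal. A *$(1+\varepsilon)$-approximation* is a number between $\mathrm{opt}(P)$ and $(1+\varepsilon)\mathrm{opt}(P)$.

**Theorem 7.** *The following hold for Minimum Bounding Box.*

1. *There is a polynomial-time reduction from $k$-Clique to instances of dimension $O(k^{2/3})$. In particular, the problem is W[1]-hard parameterized by $d$.*
2. *Assume SH, and let $c,\delta>0$. The problem cannot be solved in time $2^{O(d^c)}L^{O(d^{2-\delta})}$. Moreover, no algorithm given $P$ and $\varepsilon$ computes a $(1+\varepsilon)$-approximation in time $2^{O(d^c)}(L/\varepsilon)^{O(d^{2-\delta})}$.*

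The proof passes through an intermediate problem, which we call *Link CSP*. An instance has $q\ge2$ hubs and a domain $[N]$. Every pair of distinct hubs $a,b$ forms a *link*, which carries a variable $x_{ab}=x_{ba}\in[N]$. The instance also has a list of *nogoods*. A nogood consists of a hub $a$, a nonempty set $B\subseteq[q]\setminus\{a\}$, and values $v_b\in[N]$ for $b\in B$. It is violated if $x_{ab}=v_b$ for all $b\in B$. The instance is satisfiable if some assignment violates no nogood.

### 5.1 One Variable for Each Pair of Rows

**Lemma 8.** *Given a Link CSP instance with $q$ hubs, domain $[N]$, and $\nu$ nogoods, put $d=6q$ and $\gamma=(100qN)^{-40}$. In time polynomial in $q,N,\nu$ one can construct a symmetric set $P\subseteq\mathbb Q^d$ of $O(\nu+q^2N+q^4)$ points such that:*

- *if the instance is satisfiable, then $P$ lies in a cube of side 2;*
- *otherwise, $\mathrm{opt}(P)>(1+\gamma)2^d$.*

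*Proof.* Put $M=100qN$, $\kappa=M^{-8}$, and $\tau=1/(100q)$. Let $\sigma_{ab}=1$ if $a<b$ and $\sigma_{ab}=-1$ if $a>b$.

**Construction.** We define a row system of order $2q$ that constrains only the first $q$ rows. For a hub $a$, consider the following affine functions of $r=R_a$:
$$s_b=\frac{\sigma_{ab}r_b}{\kappa^2}\quad(b\in[q]\setminus\{a\}),\qquad y_b=\frac{r_{q+b}}{\kappa^3}\quad(b\in[q]),\qquad t=\frac{2(1-r_a)}{\kappa^4}.$$
Their intended values are $s_b=x_{ab}$, $y_b=x_{ab}^2$, and $t=\sum_bx_{ab}^2$, with the convention $x_{aa}=0$. We use these inequalities:

- **(A)** $1\le s_b\le N$ for $b\ne a$, $\ 0\le y_b\le N^2$ for all $b$, and $t\le qN^2$.
- **(B)** $y_b\ge(2v+1)s_b-v(v+1)$ for $b\ne a$ and $v\in\{0,\dots,N\}$.
- **(C)** $\sum_{b\ne a}y_b\le t$.
- **(D)** $\sum_{b\in B}(y_b-2v_bs_b+v_b^2)\ge1$ for each nogood at $a$.

The row system consists of all these inequalities, each relaxed by an additive $\tau$. In each of them, the absolute values of the coefficients of $s_b,y_b,t$ sum to at most $M$, and the constant term has absolute value at most $M^2$. In terms of $r$, the weight is therefore at most $H=M^{34}$. Let $P$ be the set given by Theorem 3.

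If $r$ is a unit vector, then $2(1-r_a)=\|r-e_a\|^2$, and so
$$t=\frac{\|r-e_a\|^2}{\kappa^4}=\sum_{b\ne a}s_b^2+\kappa^2\sum_by_b^2+\frac{\kappa^4t^2}{4}. \tag{8}$$
In particular, whenever $t\le M^2$ and $|y_b|\le M^2$ for all $b$,
$$0\le t-\sum_{b\ne a}s_b^2\le2qM^4\kappa^2\le\kappa. \tag{9}$$

**Forward direction.** Let $x$ be a satisfying assignment. For distinct $a,b\in[q]$ set
$$S_{ab}=\sigma_{ab}\kappa^2x_{ab},\qquad S_{a,q+b}=-S_{q+b,a}=\kappa^3x_{ab}^2,$$
and let all other entries be zero. Then $S^T=-S$ and $\|S\|\le2qN\kappa^2\le M\kappa^2/2$. Proposition 2 gives $R\in\mathbb O_{2q}$ with
$$\|R-I\|\le M\kappa^2\le(10d)^{-6},\qquad\|R-I-S\|\le M^2\kappa^4.$$
In row $a$ we thus have $|s_b-x_{ab}|\le M^2\kappa^2$ and $|y_b-x_{ab}^2|\le M^2\kappa$. By (8), $t\le M^2$, so (9) gives
$$\Big|t-\sum_bx_{ab}^2\Big|\le\kappa+3qNM^2\kappa^2\le M^2\kappa.$$
Hence each of $s_b,y_b,t$ is within $M^{-6}$ of its intended value.

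The intended values satisfy (A) and (C). They satisfy (B) because $(x-v)(x-v-1)\ge0$ for integers $x,v$. They satisfy (D) because its left side becomes $\sum_{b\in B}(x_{ab}-v_b)^2$. The actual values therefore violate each inequality by at most $M^{-5}\le\tau$. So $R$ satisfies the row system, and $P$ lies in a cube of side 2.

**Converse direction.** Suppose $\mathrm{opt}(P)\le(1+\gamma)2^d$. We have $\gamma\le(10d)^{-5}$ and $400d^2H\gamma\le\tau$. By Theorem 3, some $R\in\mathbb O_{2q}$ satisfies (A)–(D) up to an additive $2\tau$. By (A), inequality (9) holds at every hub.

Fix a hub $a$. For $b\ne a$, let $x^a_b\in[N]$ be an integer nearest to $s_b$, and put $\xi_b=|s_b-x^a_b|$ and $g_b=y_b-s_b^2$. Inequality (B) with $v=\lfloor s_b\rfloor$ gives
$$g_b+2\tau\ge(s_b-v)(v+1-s_b)=\xi_b(1-\xi_b)\ge\xi_b/2\ge\xi_b^2. \tag{10}$$
By (C) and (9), $\sum_{b\ne a}g_b\le2\tau+\kappa$. Hence
$$\sum_{b\ne a}(g_b+2\tau)\le2q\tau+\kappa\le\tfrac1{40}. \tag{11}$$
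All summands in (11) are nonnegative by (10), so $\xi_b\le1/20$ for every $b$.

If the values $x^a_b$ violated a nogood at $a$, the left side of (D) would equal $\sum_{b\in B}(g_b+\xi_b^2)$. By (10) and (11) this is at most $1/20<1-2\tau$, a contradiction.

It remains to show that the two ends of a link agree. Since $R_a$ and $R_b$ are orthogonal, (8) gives
$$|R_{ab}+R_{ba}|=|\langle R_a-e_a,\,R_b-e_b\rangle|\le M^2\kappa^4.$$
So the value of $s_b$ at hub $a$ and the value of $s_a$ at hub $b$ differ by at most $M^2\kappa^2<1/20$. Thus $|x^a_b-x^b_a|<1$, and the two integers coincide. Their common values form a satisfying assignment. ∎

### 5.2 Hardness

We give two reductions to Link CSP. The first spreads a formula evenly over the links.

**Lemma 9.** *Given a 3-CNF formula with $k$ clauses and an integer $g\in[k]$, one can construct an equivalent Link CSP instance with $3g$ hubs, domain size $N=2^{O(1+k/g^2)}$, and $O(kN^3)$ nogoods, in time $(kN)^{O(1)}$.*

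*Proof.* Replace each variable by one copy per occurrence, and join consecutive copies by equality constraints. There are now at most $3k$ variables and $4k$ constraints. Each constraint contains at most three variables, and each variable occurs at most three times.

Distribute the variables evenly among $g$ *variable hubs* and the constraints evenly among $g$ *constraint hubs*. The occurrences form a bipartite multigraph on these hubs, of maximum degree $\Delta\le3\lceil4k/g\rceil$. By Kőnig's edge-coloring theorem it splits into $\Delta$ matchings. Add $g$ *relay hubs*, and assign at most $\lambda=\lceil\Delta/g\rceil$ matchings to each.

An occurrence receives one bit on the link from its variable hub to its relay, and one bit on the link from its relay to its constraint hub. No link carries more than $\lambda=O(1+k/g^2)$ bits, so we take $N=2^\lambda$.

A variable hub requires that bits of the same variable agree. A relay requires that the two bits of each of its occurrences agree. A constraint hub requires that its constraints hold. Each of these $O(k)$ conditions involves at most three links at one hub, and so is expressed by at most $N^3$ nogoods. The conditions can all be met exactly when the formula is satisfiable. ∎

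**Lemma 10.** *There is a polynomial-time reduction from $k$-Clique on graphs with $v$ vertices to Link CSP with $O(k^{2/3})$ hubs and domain size $v^{O(1)}$.*

*Proof.* By adding universal vertices, assume $k=g^3$. Name the members of the desired clique by the pairs $(i,t)\in[g]\times[g^2]$. Create a *position hub* for each $t\in[g^2]$ and a *checking hub* for each $(i,j)\in[g]^2$. The link between $t$ and $(i,j)$ holds an ordered pair of vertices, proposed for the names $(i,t)$ and $(j,t)$.

A position hub requires that all proposals for the same name agree. A checking hub requires that any two proposals on its links for distinct names are adjacent. Each condition involves at most two links, so there are polynomially many nogoods.

All proposals for $(i,t)$ are seen by position hub $t$. Any two distinct names $(i,t)$ and $(j,t')$ are seen by checking hub $(i,j)$. Hence the instance is satisfiable exactly when the graph has a $k$-clique. ∎

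*Proof of Theorem 7.* Item 1 follows from Lemmas 10 and 8.

For item 2 we may assume $c\ge2$ and $\delta\le1$. A CNF formula of length $s$ can be converted into an equisatisfiable 3-CNF formula with $k=O(s)$ clauses. Apply Lemma 9 with $g=\lceil k^{1/(2c)}\rceil$, and then Lemma 8. The dimension is $d=18g$. Since $k/g^2=\Omega(\sqrt k)$, the construction time, the length $L$, and $1/\gamma$ are all bounded by $2^{O(k/g^2)}$.

Both an exact algorithm and a $(1+\gamma)$-approximation decide satisfiability. With either running time in the statement, the total time is
$$2^{O(g^c)}\cdot2^{O(g^{2-\delta}k/g^2)}=2^{O(\sqrt k+k^{1-\delta/(2c)})},$$
which contradicts SH. ∎

### 5.3 Further Consequences

**Corollary 11.** *Theorem 6 and the statements about exact algorithms in Theorem 7 remain true if volume is replaced by surface area, squared diameter, sum of side lengths, or longest side. The last case is the problem of fitting $P$ into a given cube by a rigid motion.*

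*Proof.* Membership in $\exists\mathbb R$ follows as in Proposition 1. All our yes-instances lie in a cube of side 2. By the AM–GM inequality, a box that is no larger than this cube in one of the listed measures has volume at most $2^d$. Our no-instances lie in no such box. ∎

**Corollary 12.** *Fix $q\ge2$ and let $d=6q$. For arbitrarily large $n$, there is a symmetric set $P\subseteq\mathbb Q^d$ of at most $n$ points such that the set of minimizers of $\Phi_P$ has $\Omega\big(n^{\binom q2}\big)$ connected components.*

*Proof.* Apply Lemma 8 with no nogoods. Then $|P|=O(N)$ and the minimum of $\Phi_P$ is 1. By Lemma 4, the minimizers with $\|U-I\|_F\le1/(24d)$ form an open and closed subset of the set of all minimizers.

By the proof of Theorem 3 with $\gamma=0$, each such $U$ equals $U^R$, where $R=Q^TUQ$ satisfies the row system. The quantities $s_b$ depend continuously on $U$ and are always within $1/20$ of an integer. So the decoded assignment is constant on each component. By the forward direction of Lemma 8, all $N^{\binom q2}$ assignments occur. ∎

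## 6 Approximation Scheme

We finish with an algorithm whose exponent essentially matches the approximation bound in Theorem 7.

**Theorem 13.** *For $0<\varepsilon\le1$, a box containing $P$ of volume at most $(1+\varepsilon)\mathrm{opt}(P)$ can be computed in time $2^{O(d^3\log d)}\varepsilon^{-O(d^2)}L^{O(1)}$.*

*Proof.* We may assume that $1/\varepsilon$ is an integer. We may also assume that $K=\operatorname{conv}P$ is full-dimensional, since otherwise linear algebra gives a box of volume zero. Then $w(x)=\max_{p,p'\in P}\langle x,p-p'\rangle$ is a norm. Put $C=2^dd!$.

Suppose a box $B\supseteq K$ has unit axes $v_j$, side lengths $\omega_j$, and volume at most $C\operatorname{vol}K$. We claim that, for all $x$,
$$\frac1C\max_j\omega_j|\langle x,v_j\rangle|\le w(x)\le\sum_j\omega_j|\langle x,v_j\rangle|. \tag{12}$$
The upper bound follows from $K\subseteq B$. For the lower bound, a chord of $K$ parallel to $v_j$ of length $l$ satisfies $l|\langle x,v_j\rangle|\le w(x)$. The projection of $K$ along $v_j$ has volume at most $\operatorname{vol}(B)/\omega_j$. Integrating gives $|\langle x,v_j\rangle|\operatorname{vol}K\le w(x)\operatorname{vol}(B)/\omega_j$, as required.

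**Algorithm.** Fix $p_0\in P$. For $j=1,\dots,d$, let $p_j\in P$ be farthest from the affine hull of $p_0,\dots,p_{j-1}$. Let $b_j$ be the component of $p_j-p_0$ orthogonal to that hull. The box centered at $p_0$ with axes $b_j$ and sides $2\|b_j\|$ contains $K$. The simplex on $p_0,\dots,p_d$ has volume $\prod_j\|b_j\|/d!$. So (12) applies to this box, and hence also to an optimal box.

Put $\zeta=\varepsilon/(20d^2)$ and $\xi=\zeta/(Cd)$, and define
$$\mathcal N=\Big\{\sum_j\frac{\lambda_jb_j}{2\|b_j\|^2}\ :\ \lambda\in\tfrac{\xi}{d}\mathbb Z^d\cap[-C,C]^d\Big\}.$$
By (12), every $x$ with $w(x)=1$ is within $w$-distance $\xi$ of $\mathcal N$.

For each linearly independent ordered $d$-tuple from $\mathcal N$, run Gram–Schmidt without normalization. If the resulting vectors are $f_1,\dots,f_d$, the smallest box with these axes has volume $\prod_iw(f_i)/|\det(f_1,\dots,f_d)|$. Return the best box found. All arithmetic is rational, and there are at most $(3Cd/\xi)^{d^2}$ tuples. This gives the stated running time.

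**Analysis.** Choose coordinates in which an optimal box is axis-parallel, with sides $\omega_1\le\dots\le\omega_d$. Then $w(e_i)=\omega_i$. Put $D=\operatorname{diag}(\omega_1,\dots,\omega_d)$. Choose $x_i\in\mathcal N$ with $w(x_i-e_i/\omega_i)\le\xi$, and let $X$ have rows $x_i$. By (12), every row of $XD-I$ has $\ell_1$-norm at most $\zeta$.

Write the first $i$ rows of $XD$ as $(A\mid A')$, with $A$ square. In the maximum row sum norm, $A-I$ and $A'$ have norm at most $\zeta$, so $A^{-1}$ exists and has norm at most 2. The last row of $A^{-1}(A\mid A')$ is therefore $e_i+z_i$, where $z_i$ is supported on coordinates greater than $i$ and $\|z_i\|_1\le2\zeta$.

The row vector $t_i=\omega_i(e_i+z_i)D^{-1}$ lies in the span of $x_1,\dots,x_i$. By the ordering of the sides and by (12),
$$\|t_i-e_i\|\le2\zeta,\qquad w(t_i)\le(1+2\zeta)\omega_i.$$
The $t_i$ form an upper triangular matrix with unit diagonal. Hence Gram–Schmidt gives the same axes for $(t_i)$ as for $(x_i)$. Write its output on $(t_i)$ as $f_i=t_i-\sum_{j<i}\alpha_{ij}t_j$. These vectors have determinant 1.

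The Gram matrix of the $t_i$ differs from $I$ by at most $2\zeta+4\zeta^2\le4\zeta$ in each entry. The equations $\langle f_i,t_l\rangle=0$ for $l<i$ thus give $|\alpha_{il}|\le4\zeta(1+\sum_j|\alpha_{ij}|)$. Summing over $l$ yields $\sum_j|\alpha_{ij}|\le8d\zeta$. As $\omega_j\le\omega_i$ for $j<i$,
$$w(f_i)\le(1+8d\zeta)(1+2\zeta)\omega_i\le e^{10d\zeta}\omega_i.$$
The box for this tuple has volume at most $e^{10d^2\zeta}\mathrm{opt}(P)=e^{\varepsilon/2}\mathrm{opt}(P)\le(1+\varepsilon)\mathrm{opt}(P)$. ∎

## 7 Conclusion

Minimum Bounding Box is $\exists\mathbb R$-complete, and under SH its exponent is $d^{2-o(1)}$ for both exact algorithms and approximation schemes. This bound allows a leading factor $2^{d^{O(1)}}$. For an arbitrary factor $f(d)$ we obtain less: an $f(d)L^{o(d^{3/2})}$-time algorithm would solve $k$-Clique on $v$ vertices in time $f'(k)v^{o(k)}$. Can $k$-Clique be reduced to dimension $O(\sqrt k)$? Our construction also spends two thirds of the dimensions on the fixed subspace, so the best constant in front of $d^2$ in Corollary 12 remains open.
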